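\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\begin{document}

\title{A short proof of Vatutin's limit theorems for the family tree of a
decomposable critical branching process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vatutin described the family tree of a strongly critical decomposable
Galton--Watson process with $N$ types, conditioned to survive until time $n$,
on the logarithmic time scale and on each of the scales $n^{2^{-(N-i)}}$,
$1\le i\le N$. We reprove these functional limit theorems, and the limit laws
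for the most recent common ancestor, under the original assumptions. An
estimate for a single generation gives both the survival probability and the
jump rates of the reduced process. When the reduced processes for all $n$ are
built from the same exponential and uniform variables, each jump converges
almost surely, and the theorems can be read off the paths. The proof needs no
limit theorem for multitype processes, no computation of finite-dimensional
distributions and no tightness criterion.
\end{abstract}

\section{Introduction and main results}

Let $\bZ(n)=(Z_1(n),\dots,Z_N(n))$, $n\ge0$, be a Galton--Watson process with
$N\ge2$ types in which the type of a child is never smaller than that of its
parent. Write $\be_i$ for the $i$-th unit vector and
$\|\bz\|=z_1+\dots+z_N$ for $\bz\in\mathbb{Z}_+^N$. The initial state is
$\be_1$ unless another one is indicated. For $m<n$ let $Z_i(m,n)$ count the
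type $i$ particles of generation $m$ that have descendants in generation $n$,
and put $Z_i(n,n)=Z_i(n)$. The vectors
\[
\bZ(m,n)=(Z_1(m,n),\dots,Z_N(m,n)),\qquad 0\le m\le n,
\]
form the \emph{reduced process}. We study it under the measure
$\PP_n=\PP(\,\cdot\mid\bZ(n)\ne\bo)$. The most recent common ancestor (MRCA)
of generation $n$ lives at time
\[
\beta_n=\max\{m\le n-1:\|\bZ(m,n)\|=1\},
\]
and its type is denoted by $\zeta_n$.

Reduced processes go back to Fleischmann and Prehn \cite{FP}. For a critical
process with one type, Zubkov \cite{Zub} found the limit law of $\beta_n$, and
Fleischmann and Siegmund-Schultze \cite{FS} showed that the reduced process
converges to a time-changed Yule process; see \cite{Gei,Ker} for later
treatments. The decomposable case was settled by Vatutin \cite{V14}, whose work
was published in two parts \cite{V15,V16}. His proof starts from the theorems
of Foster and Ney \cite{FN1,FN2} on the survival probability, the moments and
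the limiting Laplace transform of $\bZ(n)$, the last of which is specified by a
partial differential equation. It analyzes iterated generating functions in
several time ranges, passes to finite-dimensional distributions, and then
verifies tightness. Smadi and Vatutin \cite{SV} follow the same plan for two
types with possibly infinite variance.

This note proves the four main theorems of \cite{V14} by following the reduced
process from one jump to the next. In one generation a reduced particle of type
$i<N$ has only two non-negligible ways to change: it splits in two, or it turns
into a particle of type $i+1$. The two probabilities are asymptotically equal,
and they are of smaller order for each successive type. Thus the lowest type
present makes all the jumps, and its count performs a simple random walk until
it reaches zero. Then the next type takes over, on a longer time scale.

The closest earlier idea known to us is that of Sagitov and Serra \cite{SS},
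who approximate the lineages leading to rarely marked particles of a
near-critical process by a birth and death process. Here the role of a mark is
played by a child of the next type with descendants at time $n$. The branching
property of reduced processes (see \cite{FS}) and the construction of a Markov
process from its jumps and holding times are classical. From outside we use
only the latter construction and three textbook facts: a nondegenerate critical
single-type process dies out, the simple random walk is recurrent, and the Yule
process does not explode.

We now state the results. Let $\eta_{ij}$ be the number of type $j$ children of
a type $i$ particle, so that $\eta_{ij}=0$ for $j<i$, and let
$m_{ij}=\EE\eta_{ij}$. As in \cite{V14}, \textbf{Hypothesis A} means that all
$\eta_{ij}$ have finite second moments and
\[
m_{ii}=1,\quad b_i:=\tfrac12\operatorname{Var}\eta_{ii}>0\quad(i\le N),
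\qquad m_{i,i+1}>0\quad(i<N).
\]
It is assumed throughout. Put $\gamma_0=0$ and $\gamma_i=2^{-(N-i)}$ for
$1\le i\le N$, and define the constants (called $c_{iN}$ in \cite{V14})
\begin{equation}\label{const}
c_N=1/b_N,\qquad c_i=\sqrt{m_{i,i+1}c_{i+1}/b_i}\quad(i<N).
\end{equation}

For real $x\ge0$ we read $\bZ(x,n)$ as $\bZ(\min(\lfloor x\rfloor,n),n)$. The
symbol $\Longrightarrow$ stands for weak convergence in the Skorokhod space on
a half-open interval $[a,b)$. Paths converge in this space when they converge
in the $J_1$ topology on $[a,T]$ for every continuity point $T\in(a,b)$ of the
limit; cf.\ \cite[Section 16]{Bil}.

Let $R_1=1,R_2,\dots,R_N$ be successive generation sizes of a single-type
Galton--Watson process with offspring generating function $1-\sqrt{1-s}$. By
iteration,
\[
\EE s^{R_i}=1-(1-s)^{1/2^{i-1}}.
\]
The macroscopic limit is the process
\[
\bR(t)=R_i\be_i\quad\text{for }\gamma_{i-1}\le t<\gamma_i,\quad i=1,\dots,N.
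\]
Take positive numbers $g_n\to\infty$ with $g_n=o(n^\varepsilon)$ for every
$\varepsilon>0$. Set $g_n(t)=1$ for $t<\gamma_1$ and $g_n(t)=g_n$ for
$t\ge\gamma_1$.

\begin{theorem}\label{T_macro}
Under $\PP_n$, as $n\to\infty$,

1) $\{\bZ(n^tg_n(t),n),\,0\le t<1\}$ converges to $\{\bR(t),\,0\le t<1\}$ in
the sense of finite-dimensional distributions;

2) for each $i=1,\dots,N$,
\[
\{\bZ(n^tg_n(t),n),\ \gamma_{i-1}\le t<\gamma_i\}\Longrightarrow
\{\bR(t),\ \gamma_{i-1}\le t<\gamma_i\}.
\]
\end{theorem}

The microscopic limits are Markov branching processes $\bU_i(y)$, $y\in I_i$,
where $I_i=[0,\infty)$ for $i<N$ and $I_N=[0,1)$. They start from
$\bU_i(0)=R_i\be_i$. For $i<N$, a type $i$ particle of $\bU_i$ lives for an
exponential time with rate $2b_ic_i$. A fair coin then decides whether it is
replaced by two particles of type $i$ or by one of type $i+1$, and the latter
never changes. In $\bU_N$, a particle born at time $x$ splits into two type $N$
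particles at a time uniformly distributed on $[x,1]$.

Take positive numbers $l_n\to0$ with $n^\varepsilon l_n\to\infty$ for every
$\varepsilon>0$.

\begin{theorem}\label{T_micro}
Under $\PP_n$, for each $i=1,\dots,N$, as $n\to\infty$,
\[
\{\bZ((y+l_n)n^{\gamma_i},n),\ y\in I_i\}\Longrightarrow
\{\bU_i(y),\ y\in I_i\}.
\]
\end{theorem}

The remaining two theorems concern the MRCA. We write $a_n\ll a_n'$ for
$a_n=o(a_n')$.

\begin{theorem}\label{T_time}
1) For $i<N$ and $y>0$,
\[
\lim_{n\to\infty}\PP_n(\beta_n\le yn^{\gamma_i})
=1-2^{-i}-2^{-i}e^{-2b_ic_iy}.
\]

2) For $0<x<1$,
\[
\lim_{n\to\infty}\PP_n(\beta_n\le xn)=1-2^{-(N-1)}(1-x).
\]

3) If $a_n\ll n^{\gamma_1}$, then $\PP_n(\beta_n\le a_n)\to0$. If
$2\le i\le N$ and $n^{\gamma_{i-1}}\ll a_n\le a_n'\ll n^{\gamma_i}$, then
\[
\PP_n(\beta_n\le a_n)\to1-2^{-(i-1)},\qquad
\PP_n(a_n\le\beta_n\le a_n')\to0.
\]
\end{theorem}

\begin{theorem}\label{T_type}
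As $n\to\infty$, $\PP_n(\zeta_n=i)\to2^{-i}$ for $i<N$, and
$\PP_n(\zeta_n=N)\to2^{-(N-1)}$.
\end{theorem}

\textbf{Remark 1.} Point 3) of Theorem \ref{T_time} spells out the statements
of \cite{V14} about events such as $\{\beta_n\ll n^{\gamma_i}\}$.

\textbf{Remark 2.} All four theorems will follow from almost sure convergence
in one coupling. They therefore hold jointly, with $\bU_{i+1}$ starting from
the state in which $\bU_i$ is absorbed.

Section \ref{S_aux} estimates one step of the reduced process. Section
\ref{S_lim} builds all the limiting processes from one sequence of jumps, and
Section \ref{S_jumps} shows that the jumps of the reduced process converge to
that sequence. The theorems are deduced in Sections \ref{S_12} and \ref{S_34}.

\section{Auxiliary results}\label{S_aux}

Let $Q_i(r)=\PP(\bZ(r)\ne\bo\mid\bZ(0)=\be_i)$. This sequence is
nonincreasing, and it is positive because $m_{ii}=1$. It tends to zero. Indeed,
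a particle has a.s.\ finitely many descendants of its own type, these have
finitely many children of higher types, and so the whole tree is finite by
downward induction on the type.

Let $\bxi_i(r)$ be obtained from the offspring vector
$(\eta_{i1},\dots,\eta_{iN})$ by retaining the children independently, each one
of type $j$ with probability $Q_j(r)$. This is the law of the vector of
children that have descendants $r$ generations later, so
\[
\PP(\bxi_i(r)\ne\bo)=Q_i(r+1).
\]
Condition on the tree up to generation $m<n$ and on the set of those particles
of generation $m$ that have descendants at time $n$. These data determine
$\bZ(0,n),\dots,\bZ(m,n)$. Given them, the particles of that set found
independent trees, each conditioned to survive for $n-m$ generations. Hence,
under $\PP_n$, the reduced process is a Markov chain started at $\be_1$ with
the following rule.
\begin{quote}
$(*)$ At step $m\to m+1$ each particle, of type $i$ say, is independently
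replaced by a copy of $\bxi_i(n-m-1)$ conditioned to be nonzero.
\end{quote}

The first assertion of the next lemma is due to Foster and Ney \cite{FN1}, and
for $i=N$ it is Kolmogorov's estimate, with its usual proof. It comes out of
the same computation as the second assertion.

\begin{lemma}\label{L_step}
For each $i$, as $r\to\infty$, $Q_i(r)\sim c_ir^{-\gamma_i}$. Conditioned to be
nonzero, $\bxi_i(r)$ takes the value $2\be_i$ and, if $i<N$, the value
$\be_{i+1}$, each with probability $(1+o(1))b_ic_ir^{-\gamma_i}$. The remaining
values other than $\be_i$ have total conditional probability
$o(r^{-\gamma_i})$.
\end{lemma}

\textbf{Proof.} We use downward induction on $i$; for $i=N$ all terms with
index $N+1$ are to be omitted. Write $\bxi=\bxi_i(r)=(\xi_1,\dots,\xi_N)$,
$q_j=Q_j(r)$ and $\delta=q_i^2+q_{i+1}$. All $q_j$ tend to zero, and by the
induction hypothesis $q_j=o(q_{i+1})$ for $j>i+1$.

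For $\|\bz\|\in\{1,2\}$, the expected number of sets of retained children with
composition $\bz$ is
\[
M_{\bz}=\EE\prod_j\binom{\eta_{ij}}{z_j}q_j^{z_j}.
\]
Since second moments are finite, dominated convergence gives
\[
\PP(\bxi=\bz)
=\EE\prod_j\binom{\eta_{ij}}{z_j}q_j^{z_j}(1-q_j)^{\eta_{ij}-z_j}
=(1+o(1))M_{\bz}.
\]
In particular,
\begin{equation}\label{two}
\PP(\bxi=2\be_i)\sim b_iq_i^2,\qquad
\PP(\bxi=\be_{i+1})\sim m_{i,i+1}q_{i+1}.
\end{equation}
Every other $\bz\ne\be_i$ of norm $1$ or $2$ has $M_{\bz}=o(\delta)$. For
larger families we count pairs:
\[
\EE\big[\|\bxi\|;\,\|\bxi\|\ge3\big]
\le\EE\binom{\|\bxi\|}{2}-\PP(\|\bxi\|=2)
=\sum_{\|\bz\|=2}\big(M_{\bz}-\PP(\bxi=\bz)\big)=o(\delta).
\]
Altogether,
\begin{equation}\label{rest}
\EE\big[\|\bxi\|;\ \bxi\notin\{\be_i,2\be_i,\be_{i+1}\}\big]=o(\delta).
\end{equation}

The variable $\xi_i-1_{\{\bxi\ne\bo\}}$ has mean $Q_i(r)-Q_i(r+1)$. It equals
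$0,1,-1$ when $\bxi=\be_i,2\be_i,\be_{i+1}$, respectively, and its absolute
value never exceeds $\|\bxi\|$. So (\ref{two}) and (\ref{rest}) yield
\begin{equation}\label{rec}
Q_i(r)-Q_i(r+1)=(b_i+o(1))Q_i(r)^2-(m_{i,i+1}+o(1))Q_{i+1}(r).
\end{equation}
For $i=N$ this gives $1/Q_N(r+1)-1/Q_N(r)\to b_N$, whence $Q_N(r)\sim c_N/r$.

Let $i<N$ and put $a(r)=c_ir^{-\gamma_i}$. By (\ref{const}) and the induction
hypothesis, $m_{i,i+1}Q_{i+1}(r)\sim b_ia(r)^2$. The left side of (\ref{rec})
is nonnegative, so $\liminf Q_i(r)/a(r)\ge1$. Suppose that, for some
$\theta>1$, there are arbitrarily large $r$ with $Q_i(r)>\theta^2a(r)$. For
such $r$ and $r/\theta\le k<r$ we have $Q_i(k)\ge Q_i(r)>\theta a(k)$, and
(\ref{rec}) gives
\[
\frac1{Q_i(k+1)}-\frac1{Q_i(k)}\ge\frac{Q_i(k)-Q_i(k+1)}{Q_i(k)^2}
\ge b_i(1-\theta^{-2})-o(1).
\]
Summing over these $k$ we get $Q_i(r)=O(1/r)$ along the chosen $r$. This
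contradicts $Q_i(r)>a(r)$, because $\gamma_i<1$. Thus $Q_i(r)\sim a(r)$.

In both cases the probabilities in (\ref{two}) are now seen to be asymptotic to
$b_ic_i^2r^{-2\gamma_i}$, and $\delta=O(r^{-2\gamma_i})$. It remains to divide
(\ref{two}) and (\ref{rest}) by $Q_i(r+1)$. \hfill$\square$

\medskip
We pass from one particle to several. The \emph{level} of a state $\bz\ne\bo$
is the least $i$ with $z_i>0$. For $\bz$ of level $i$ define a rate $\lambda_i$
on $I_i$ and a probability law $\pi(\bz,\cdot)$ by
\[
\begin{array}{lll}
\lambda_i(y)=2b_ic_i,&
\pi(\bz,\bz+\be_i)=\pi(\bz,\bz-\be_i+\be_{i+1})=\frac12&\text{if }i<N,\\[4pt]
\lambda_N(y)=(1-y)^{-1},&\pi(\bz,\bz+\be_N)=1&\text{if }i=N.
\end{array}
\]
Apply the rule $(*)$ to the state $\bz$ at time $m$. Write $e^{-h_n(m,\bz)}$,
with $h_n(m,\bz)\in[0,\infty]$, for the probability that the state does not
change, and $\pi_{n,m}(\bz,\cdot)$ for the law of the new state given that it
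does.

\begin{lemma}\label{L_rate}
Fix a state $\bz$ of level $i$ and $T\in I_i$. As $n\to\infty$, uniformly in
$0\le m\le Tn^{\gamma_i}$,
\[
h_n(m,\bz)\sim z_in^{-\gamma_i}\lambda_i(mn^{-\gamma_i})
\]
and $\pi_{n,m}(\bz,\cdot)\to\pi(\bz,\cdot)$ in total variation.
\end{lemma}

\textbf{Proof.} Call a particle active if it is replaced by anything other than
one particle of its own type. Apply Lemma \ref{L_step} with $r=n-m-1$.
Uniformly in $m$, we have $r\sim n$ if $i<N$, and $r\sim n(1-m/n)$ if $i=N$.
Recalling that $b_Nc_N=1$, we see that a type $i$ particle is active with
probability $(1+o(1))n^{-\gamma_i}\lambda_i(mn^{-\gamma_i})$. A particle of
higher type is active with probability $o(n^{-\gamma_i})$, and the chance of
two or more active particles is $O(n^{-2\gamma_i})$. So, outside an event of
probability $o(n^{-\gamma_i})$, the state changes exactly when one of the $z_i$
particles of type $i$ is active and no other particle is. By Lemma
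\ref{L_step}, the law of the resulting state tends to $\pi(\bz,\cdot)$.
\hfill$\square$

\section{Properties of the limiting processes}\label{S_lim}

Let $W_1,V_1,W_2,V_2,\dots$ be independent, with $W_k$ standard exponential and
$V_k$ uniform on $(0,1)$. Discarding a null set, we assume that $W_k>0$ and
$V_k\ne\frac12$ for all $k$. Fix an enumeration of $\mathbb{Z}_+^N$. For a
probability law $\mu$ on this set, let $F(\mu,v)$ be the first point at which
the partial sum of $\mu$ exceeds $v$. Then $F(\mu,V_k)$ has law $\mu$. The
partial sums of $\pi(\bz,\cdot)$ lie in $\{0,\frac12,1\}$, and so
\begin{equation}\label{stable}
\text{if }\mu_n\to\pi(\bz,\cdot),\text{ then }
F(\mu_n,V_k)=F(\pi(\bz,\cdot),V_k)\text{ for all large }n.
\end{equation}

Define a Markov chain with kernel $\pi$ by
\[
\bS_0=\be_1,\qquad\bS_k=F(\pi(\bS_{k-1},\cdot),V_k).
\]
Let $i_k$ be the level of $\bS_{k-1}$, that is, the type which makes the $k$-th
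jump. The sequence $i_k$ is nondecreasing. We assign a time $y_k$ to the $k$-th
jump, resetting the clock whenever the level changes. Put $i_0=1$ and $y_0=0$.
For $k\ge1$ let $u_k=y_{k-1}$ if $i_k=i_{k-1}$ and $u_k=0$ otherwise, and
define $y_k$ by
\begin{equation}\label{clock}
z_i\int_{u_k}^{y_k}\lambda_i(x)\,dx=W_k,\qquad
\text{where }\bz=\bS_{k-1},\ i=i_k.
\end{equation}
Since $\int_{I_i}\lambda_i=\infty$, there is a unique solution $y_k\in I_i$,
and $y_k>u_k$.

While the chain is at level $i<N$, its $i$-th coordinate performs a simple
symmetric random walk, and each downward step adds one to the next coordinate.
The walk reaches zero a.s. Hence there are stopping times
\[
0=K_1<K_2<\dots<K_N<K_{N+1}=\infty
\]
such that the jumps made by type $i$ are those with $K_i<k\le K_{i+1}$, and
$\bS_{K_i}=R_i\be_i$ for some $R_i\ge1$. Given the chain up to $K_i$, the
variable $R_{i+1}$ is a sum of $R_i$ independent copies of the number of
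downward steps in a first passage from $1$ to $0$. Conditioning on the first
step shows that the generating function $f$ of this number satisfies
$f(s)=\frac12s+\frac12f(s)^2$, so $f(s)=1-\sqrt{1-s}$. Thus $(R_1,\dots,R_N)$
has the law specified in the introduction, and we use it to define $\bR$.

For $y\in I_i$ put $\bU_i(y)=\bS_{K_i+j}$, where $j$ is the number of indices
$K_i<k\le K_{i+1}$ with $y_k\le y$. This is the standard construction of the
Markov process that starts from $R_i\be_i$ and jumps from $\bz$ at rate
$z_i\lambda_i(y)$ according to $\pi(\bz,\cdot)$. These are the rates of the
process $\bU_i$ of the introduction. For $i=N$ this is because a death time
uniform on $[x,1]$ has hazard rate $(1-y)^{-1}$, whatever $x$ is. In the time
$-\log(1-y)$ the process $\bU_N$ is a Yule process, so $y_k\to1$ a.s.
Consequently each $\bU_i$ has finitely many jumps in every compact subset of
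$I_i$.

\section{Convergence of the jumps}\label{S_jumps}

We build the reduced processes from the same variables $W_k,V_k$. Put
$\tau_0^n=0$, $\bS_0^n=\be_1$ and, for $k\ge1$,
\begin{align*}
\tau_k^n&=\min\Big\{l\le n:\
\sum_{\tau_{k-1}^n\le m<l}h_n(m,\bS_{k-1}^n)>W_k\Big\},\\
\bS_k^n&=F\big(\pi_{n,\tau_k^n-1}(\bS_{k-1}^n,\cdot),V_k\big).
\end{align*}
If there is no such $l$, the construction stops and
$\tau_k^n=\tau_{k+1}^n=\dots=\infty$. Given the first $k-1$ jumps, the
probability of $\{\tau_k^n>l\}$, $l\le n$, is the product of
$e^{-h_n(m,\bS^n_{k-1})}$ over $\tau_{k-1}^n\le m<l$. This is the probability
that the chain $(*)$ stays in its state up to time $l$. The state after the
jump also has the right conditional law. Therefore
\begin{equation}\label{version}
\bZ(m,n)=\bS_k^n\qquad\text{for }\tau_k^n\le m<\tau_{k+1}^n
\end{equation}
defines a process with the law of the reduced process under $\PP_n$. We use
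this version from now on. The jump times are integers, so (\ref{version}) holds
for real $m$ as well.

\begin{theorem}\label{T_jumps}
Almost surely, for every $k\ge0$,
\[
\lim_{n\to\infty}\tau_k^n\,n^{-\gamma_{i_k}}=y_k\qquad\text{and}\qquad
\bS_k^n=\bS_k\ \text{ for all large }n.
\]
\end{theorem}

\textbf{Proof.} Fix the values of all $W_k,V_k$ and use induction on $k$. The
case $k=0$ is trivial. Assume the claim for $k-1$, and write $\bz=\bS_{k-1}$,
$i=i_k$. Then $\bS^n_{k-1}=\bz$ for large $n$. Moreover
$\tau_{k-1}^nn^{-\gamma_i}\to u_k$, since the limit is $y_{k-1}$ if
$i_{k-1}=i$ and $0$ if $i_{k-1}<i$. For $y\in I_i$ with $y>u_k$, Lemma
\ref{L_rate} and the convergence of Riemann sums give
\[
\sum_{\tau_{k-1}^n\le m<\lfloor yn^{\gamma_i}\rfloor}h_n(m,\bz)
\ \longrightarrow\ z_i\int_{u_k}^{y}\lambda_i(x)\,dx.
\]
By (\ref{clock}), the limit is less than $W_k$ for $y<y_k$ and greater than
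$W_k$ for $y>y_k$. Hence $\tau_k^nn^{-\gamma_i}\to y_k$. Lemma \ref{L_rate} now
applies with $m=\tau_k^n-1$ and gives $\pi_{n,m}(\bz,\cdot)\to\pi(\bz,\cdot)$.
By (\ref{stable}), $\bS_k^n=\bS_k$ for all large $n$. \hfill$\square$

\section{Proofs of Theorems \ref{T_macro} and \ref{T_micro}}\label{S_12}

We show that the paths converge almost surely. Theorem \ref{T_jumps} with
$k=K_i$ and $k=K_i+1$ gives, for each $i=1,\dots,N$,
\begin{equation}\label{gap}
\tau^n_{K_i}=O(n^{\gamma_{i-1}}),\qquad
\tau^n_{K_i+1}\,n^{-\gamma_i}\to y_{K_i+1}>0,
\end{equation}
and $\bS^n_{K_i}=R_i\be_i$ for large $n$. Recall also that $\tau^n_{K_1}=0$.

\subsection{Macroscopic view}

\textbf{Proof of Theorem \ref{T_macro}.} Let $\gamma_{i-1}\le T<\gamma_i$. By
(\ref{gap}) and the conditions on $g_n$, for all large $n$,
\[
\tau^n_{K_i}\le n^tg_n(t)<\tau^n_{K_i+1}\qquad
\text{for all }t\in[\gamma_{i-1},T].
\]
For these $n$ we have $\bZ(n^tg_n(t),n)=R_i\be_i=\bR(t)$ on the whole of
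$[\gamma_{i-1},T]$. This proves point 2). Point 1) follows as well, because a
finite subset of $[0,1)$ is covered by $N$ such intervals. \hfill$\square$

\subsection{Microscopic view}

\textbf{Proof of Theorem \ref{T_micro}.} Fix $i$ and put
$\sigma_k^n=\tau_k^nn^{-\gamma_i}-l_n$. By (\ref{version}),
\[
\bZ((y+l_n)n^{\gamma_i},n)=\bS_k^n\qquad
\text{for }\sigma_k^n\le y<\sigma_{k+1}^n.
\]
The jumps fall into three groups.
\begin{itemize}
\item Those with $k\le K_i$ occur before $y=0$. Indeed, $\sigma^n_{K_i}<0$ for
large $n$, by (\ref{gap}) and $n^{\gamma_{i-1}-\gamma_i}\ll l_n$.
\item For each $K_i<k\le K_{i+1}$, Theorem \ref{T_jumps} gives
$\sigma_k^n\to y_k$ and $\bS_k^n=\bS_k$ for large $n$. These $y_k$ are the jump
times of $\bU_i$; they are positive and strictly increasing.
\item If $i<N$, the later jumps escape to infinity, since
$\sigma^n_{K_{i+1}+1}\to\infty$ by (\ref{gap}).
\end{itemize}
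Let $T\in I_i$, $T>0$, be a continuity point of $\bU_i$. The path $\bU_i$ has
finitely many jumps in $[0,T]$. For large $n$ the rescaled reduced process
visits on $[0,T]$ the same states in the same order, jumping at the times
$\sigma_k^n$ instead of $y_k$. The increasing piecewise linear bijection of
$[0,T]$ that sends these $y_k$ to the corresponding $\sigma_k^n$ transforms one
path into the other, and it tends to the identity uniformly. This is $J_1$
convergence on $[0,T]$. \hfill$\square$

\section{Proofs of Theorems \ref{T_time} and \ref{T_type}}\label{S_34}

Let $\zeta=\min\{k:\|\bS_k\|=2\}$. Before this step the chain runs through
$\be_1,\be_2,\dots$, so $\bS_{\zeta-1}=\be_\zeta$, $i_\zeta=\zeta$ and
$u_\zeta=0$. By the definition of $\pi$,
\begin{equation}\label{zeta}
\PP(\zeta=i)=2^{-i}\quad(i<N),\qquad\PP(\zeta=N)=2^{-(N-1)}.
\end{equation}
The variable $\zeta$ depends only on the $V_k$. So (\ref{clock}) shows that,
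given $\zeta=i$, the time $y_\zeta$ is exponential with rate $2b_ic_i$ if
$i<N$, and uniform on $(0,1)$ if $i=N$.

Since $\|\bZ(m,n)\|$ is nondecreasing in $m$, Theorem \ref{T_jumps} implies
that, almost surely, $\zeta_n=\zeta$ and $\beta_n=\tau^n_\zeta-1$ for all large
$n$. Together with (\ref{zeta}), this proves Theorem \ref{T_type}. It also
gives
\[
\beta_n\,n^{-\gamma_\zeta}\to y_\zeta\in(0,\infty)\qquad\text{a.s.}
\]
Point 3) of Theorem \ref{T_time} follows at once, because
$\PP(\zeta<i)=1-2^{-(i-1)}$. Finally, for positive $y\in I_i$,
\[
\PP_n(\beta_n\le yn^{\gamma_i})\to
\PP(\zeta<i)+\PP(\zeta=i)\,\PP(y_\zeta\le y\mid\zeta=i),
\]
which is point 1) for $i<N$ and point 2) for $i=N$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Bil} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd
ed., Wiley, New York, 1999.

\bibitem{FP} K. Fleischmann and U. Prehn, Ein Grenzwertsatz f\"ur subkritische
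Verzweigungsprozesse mit endlich vielen Typen von Teilchen, \emph{Math. Nachr.}
\textbf{64} (1974), 357--362.

\bibitem{FS} K. Fleischmann and R. Siegmund-Schultze, The structure of reduced
critical Galton--Watson processes, \emph{Math. Nachr.} \textbf{79} (1977),
233--241.

\bibitem{FN1} J. Foster and P. Ney, Decomposable critical multi-type branching
processes, \emph{Sankhy\=a Ser. A} \textbf{38} (1976), 28--37.

\bibitem{FN2} J. Foster and P. Ney, Limit laws for decomposable critical
branching processes, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{46} (1978),
13--43.

\bibitem{Gei} J. Geiger, Elementary new proofs of classical limit theorems for
Galton--Watson processes, \emph{J. Appl. Probab.} \textbf{36} (1999), 301--309.

\bibitem{Ker} G. Kersting, On the genealogical structure of critical branching
processes in a varying environment, arXiv:2102.08324.

\bibitem{SS} S. Sagitov and M. C. Serra, Skeletons of near-critical
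Bienaym\'e--Galton--Watson branching processes, arXiv:1304.0069.

\bibitem{SV} C. Smadi and V. A. Vatutin, Reduced two-type decomposable critical
branching processes with possibly infinite variance, \emph{Markov Process.
Related Fields} \textbf{22} (2016), 311--358; arXiv:1508.06653.

\bibitem{V14} V. A. Vatutin, Macroscopic and microscopic structures of the
family tree for decomposable critical branching processes, arXiv:1402.6819.

\bibitem{V15} V. A. Vatutin, The structure of decomposable reduced branching
processes. I. Finite-dimensional distributions, \emph{Theory Probab. Appl.}
\textbf{59} (2015), 641--662.

\bibitem{V16} V. A. Vatutin, The structure of decomposable reduced branching
processes. II. Functional limit theorems, \emph{Theory Probab. Appl.}
\textbf{60} (2016), 103--119.

\bibitem{Zub} A. M. Zubkov, Limiting distributions of the distance to the
closest common ancestor, \emph{Theory Probab. Appl.} \textbf{20} (1975),
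602--612.

\end{thebibliography}

\end{document}
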